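# Counting holelike excitations from the dynamical response of driven-dissipative light-matter systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open interpolating Dicke-Tavis-Cummings model has two normal phases, which were distinguished by an inverted peak in the cavity response [Phys. Rev. A **101**, 023823 (2020)]. That diagnostic assumes weak loss and Gaussian fluctuations. We replace it by an integer and remove both assumptions. For any stable quadratic bosonic system, we prove that the phase of the reflected light counts the negative-energy directions of the Hamiltonian, at any loss rate and for any number of modes. The reflection zeros carry a symplectic norm, which was missing for open systems. Every holelike mode forces an inverted peak, but at strong loss such a peak also appears without one. We then treat the full $N$-atom master equation in a wedge around the Tavis-Cummings line. This wedge contains every point of the excited normal phase at which no superradiant solution coexists. There, for large $N$, the steady state is unique, and its exact response lies within $O(1/N)$ of the Gaussian one at all frequencies. The integer therefore separates the two phases at finite $N$.

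## I. Introduction

Atoms in pumped optical cavities settle into states selected jointly by coherent dynamics and photon loss [1]. These states need not minimize the energy, and quantum-gas experiments have observed excited states stabilized by dissipation [2].

The interpolating Dicke-Tavis-Cummings (IDTC) model [3,4] is the standard example. Loss extends its normal phase (NP) beyond the superradiant threshold [4]. Soriente, Chitra, and Zilberberg [5] identified the extension as an excited normal phase (e-NP), whose soft mode has a reversed symplectic norm and an inverted response peak. The picture was carried over to parametric resonators [6] and built into a topological classification of planar flows [7,8]. Its signatures were found numerically in a quantum Kerr mode [9], with the multimode case left open.

Two gaps remain. First, Refs. [5,6] have no norm for the modes of the open system, and infer it from peaks by analogy with the closed one. Second, they expand around a mean-field solution. The rigorous mean-field and fluctuation theories of open Dicke models [10,11] take $N\to\infty$ before the long-time limit. They do not decide whether the true steady state of $N$ atoms is the e-NP, or whether it has the predicted response.

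In this work, we close the first gap with an exact counting formula (Theorem 1). We close the second, within the stated wedge, with an error bound for the exact response (Theorem 2).

Our formula is of Levinson type. Its closest precedent counts all bound excitations of a condensate through an atomic phase shift [12], whereas ours isolates the negative energies of a lossy system. We borrow the argument of a dissipative determinant from spectral-shift theory [13] and the gain inequality from amplifier theory [14]. Cayley forms and zeros of quantum transfer functions are studied in Refs. [15,16]. The finite-$N$ proof adapts Lyapunov drift conditions [17] and the cross terms of hypocoercivity [18].

## II. The model

We set $\hbar=1$ and work in the sector of total spin $N/2$. The IDTC model is

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa\left(2a\rho a^\dagger-\{a^\dagger a,\rho\}\right),\tag{1}$$

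$$H=\omega_ca^\dagger a+\omega_an+g_+(a^\dagger b+b^\dagger a)+g_-(ab+b^\dagger a^\dagger).\tag{2}$$

Here $b=S_-/\sqrt N$, $n=S_z+N/2$, and $g_\pm=\lambda_x\pm\lambda_y$. The parameters $\omega_c,\omega_a,\kappa,\lambda_x,\lambda_y$ are positive.

Replacing $b$ by a boson $d$, and $n$ by $d^\dagger d$, gives the fluctuation Hamiltonian $H_{\rm fl}$. In quadratures, its matrix splits into two blocks,

$$\begin{pmatrix}\omega_c&2\lambda_i\\2\lambda_i&\omega_a\end{pmatrix},\qquad i=x,y.\tag{3}$$

Their determinants are $\omega_a\Delta_i$, where $\Delta_i=\omega_c(1-\lambda_i^2/\lambda_c^2)$ and $\lambda_c=\sqrt{\omega_c\omega_a}/2$. The open system is linearly stable exactly when $\Delta_x\Delta_y+\kappa^2>0$. This holds throughout the wedge

$$\omega_c|\lambda_x^2-\lambda_y^2|<2\kappa\lambda_x\lambda_y.\tag{4}$$

For $\lambda_x,\lambda_y>\lambda_c$, Eq. (4) is also the exact condition for the absence of superradiant mean-field solutions (see Refs. [4,19] and Appendix A).

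## III. Dynamical response

Consider $M$ bosonic modes with Nambu vector $\Phi=(a_1,\dots,a_M,a_1^\dagger,\dots,a_M^\dagger)^T$ and Hamiltonian $\frac12\Phi^\dagger\mathsf H\Phi$. Let $\Sigma_z=\mathrm{diag}(1,-1)$ in Nambu blocks, and let $\Sigma_x$ exchange the blocks. We normalize $\mathsf H$ so that $\Sigma_x\mathsf H^T\Sigma_x=\mathsf H$.

We define $\mu$ as the number of negative eigenvalues of $\mathsf H$. A *holelike mode* has positive symplectic norm $v^\dagger\Sigma_zv$ at negative frequency [5,20]. When the closed system has stable normal modes, Sylvester's law of inertia shows that $\mu$ is twice the number of holelike modes. The integer $\mu$ remains defined when the closed system is unstable.

We allow arbitrary linear jump operators, given by the components of $B\Phi$ and normalized as in Eq. (1). Their adjoints are the components of $\bar B\Phi$, with $\bar B=B^*\Sigma_x$. Set $\Gamma_+=B^\dagger B$, $\Gamma_-=\bar B^\dagger\bar B$, and $\Gamma=\Gamma_++\Gamma_-$. Then

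$$\mathcal L^\dagger\Phi=-iD\Phi,\qquad D=\Sigma_z[\mathsf H-i(\Gamma_+-\Gamma_-)].\tag{5}$$

The system is *stable* if all eigenvalues of $D$ have negative imaginary part. The retarded Green's function and the reflection matrix are

$$\mathsf G(\omega)=[\omega\Sigma_z-\mathsf H+i(\Gamma_+-\Gamma_-)]^{-1},\qquad r(\omega)=1-2iB\mathsf G(\omega)B^\dagger.\tag{6}$$

Let $\mathsf B$ be $B$ stacked above $\bar B$. The matrix $\mathsf G_0=\mathsf B\mathsf G(0)\mathsf B^\dagger$ is the static response seen at the ports.

**Theorem 1.** *For every stable system the following hold.*

*(a) For real $\omega$, $|\det r(\omega)|\ge1$. Hence $\det r$ has a continuous phase $\phi(\omega)$ with $\phi(-\infty)=0$. It satisfies $\phi(+\infty)=2\pi M$.*

*(b) If $\det\mathsf H\ne0$, the matrix $\mathsf R=-\mathsf G_0(1-i\Sigma_z\mathsf G_0)^{-1}$ exists and is Hermitian, and*

$$\mu=\frac1\pi\left[\phi(0)-\mathrm{Tr}\arctan\mathsf R\right].\tag{7}$$

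*(c) The function $\det r$ has exactly $M$ zeros $z_j$ in the upper half-plane, counted with multiplicity. They are eigenvalues of $\Sigma_z(\mathsf H+i\Gamma)$, their eigenvectors have strictly positive symplectic norm, and $\phi(0)=2\sum_j\arg z_j$.*

*(d) Two stable $M$-mode systems with $\det\mathsf H\neq0$ can be deformed into each other through such systems, allowing additional loss channels, if and only if they have the same $\mu$.*

The proof is in Appendix B. The right side of Eq. (7) contains only the response of the open system. Part (c) supplies the norm that Refs. [5,6] lacked, by attaching it to the zeros of the response. If the closed-system frequencies are real and distinct, the $z_j$ tend to those of positive norm as the loss vanishes.

Now let a single cavity carry all the loss, with any number of modes coupled to it. With $G^R=\mathsf G_{11}$ and the spectral function $\mathcal A=-2\,\mathrm{Im}\,G^R$,

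$$r=1-2i\kappa G^R,\qquad \mathrm{Re}\,r=1-\kappa\mathcal A.\tag{8}$$

For $\det\mathsf H\ne0$, Appendix B reduces Eq. (7) to a simple rule: $\mu$ *is the unique integer such that*

$$|\phi(0)-\pi\mu|<\pi,\qquad(-1)^\mu=\mathrm{sgn}\,[2-\kappa\mathcal A(0)].\tag{9}$$

Since $\mathcal A$ determines $G^R$ through the Kramers-Kronig relation, the cavity spectral function alone determines $\mu$.

The rule also proves peak inversion in general. By Eq. (9), $\phi$ passes through $\pi,2\pi,\dots,(\mu-1)\pi$ at negative frequencies. Because $|r|\ge1$, Eq. (8) gives $\mathcal A\ge2/\kappa$ at the odd multiples and $\mathcal A\le0$ at the even ones. Thus *there are at least $\lfloor\mu/2\rfloor$ negative frequencies with $\mathcal A\ge2/\kappa$, separated by zeros of $\mathcal A$.*

## IV. The closed system seen from outside

For the IDTC model, Eq. (3) shows that $\mu$ is the number of couplings above $\lambda_c$. The eigenvalues of $\mathsf R$ are $\kappa/\Delta_x$ and $\kappa/\Delta_y$, so

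$$\phi(0)=\arg(\Delta_x+i\kappa)+\arg(\Delta_y+i\kappa),\qquad \mathcal A(0)=\frac{2\kappa}{\Delta_x\Delta_y+\kappa^2}.\tag{10}$$

Within the stable region, this gives the following diagram at every $\kappa$.

| Region | Couplings above $\lambda_c$, equal to $\mu$ | $\kappa\mathcal A(0)$ | $\phi(0)$ |
|---|---|---|---|
| NP | 0 | $<2$ | in $(0,\pi)$ |
| Intermediate | 1 | $>2$ | in $(0,2\pi)$ |
| e-NP | 2 | $<2$ | in $(\pi,2\pi)$ |

The boundaries are the lines on which $\mathcal A(0)$ equals $2/\kappa$.

The two weak-loss diagnostics of Ref. [5] do not reproduce this diagram at strong loss. The poles give the wrong boundary. For $\lambda_x=\lambda_y=\lambda$ and $\omega_a=\omega_c$, the poles of $G^R$ are $\omega_c-i\kappa/2\pm\sqrt{4\lambda^2-\kappa^2/4}$. The soft pole therefore reaches zero frequency at $\lambda^2=\lambda_c^2+\kappa^2/16$.

The peaks give false positives. At *every* point of the ordinary NP with $\lambda_x\ne\lambda_y$, sufficiently strong loss produces a positive peak at negative frequency, higher than $2/\kappa$ (Appendix C). An inverted peak is thus necessary for a holelike mode but not sufficient, while Eq. (9) is exact.

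## V. Open-system dynamics at finite $N$

We return to the nonlinear model and take the long-time limit first. For a steady state $\rho_N$ of Eq. (1), the exact Green's function is

$$G_N^R(\omega)=-i\int_0^\infty dt\,e^{i\omega t}\,\mathrm{Tr}\left(a\,e^{t\mathcal L}[a^\dagger,\rho_N]\right).\tag{11}$$

We identify the spin states with the Fock states $n\le N$ of $d$, and write $\rho_G$ for the Gaussian steady state.

**Theorem 2.** *Fix a compact set of parameters satisfying Eq. (4). There are constants $N_0$ and $C$ such that the following hold on this set for all $N\ge N_0$.*

*(a) Equation (1) has a unique steady state $\rho_N$, which attracts every initial state. It obeys $\langle a^\dagger a+n\rangle\le C$, and $\|\rho_N-\rho_G\|_1\to0$ as $N\to\infty$.*

*(b) For all $\omega$ with $\mathrm{Im}\,\omega\ge0$,*

$$|G_N^R(\omega)-G^R(\omega)|\le\frac{C}{N(1+|\omega|)}.\tag{12}$$

*(c) The exact reflection coefficient $1-2i\kappa G_N^R$ has no real zero. Applied to it, the rule (9) returns the value of $\mu$ in the table whenever $|\Delta_x\Delta_y|\ge C/N$.*

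The wedge contains parts of all three regions. It also contains the e-NP point displayed in Ref. [5], $(\lambda_x,\lambda_y,\kappa)=(0.65,0.59,0.1)\,\omega_c$.

The proof rests on a squeezed cavity mode for which the coupling conserves the excitation number. Loss drains this number precisely when Eq. (4) holds. The main obstacle is the fully inverted spin state, which is also a mean-field fixed point. Appendix D shows that vacuum noise expels the system from it. Appendix E then obtains a relaxation bound independent of $N$, which controls the response on the real axis.

## VI. Conclusions

The distinction between the NP and the e-NP is an integer that can be read from the reflected light. It is exact at any loss rate, extends to any number of modes, and survives in the true steady state of $N$ atoms. The integer jumps while the Gaussian state varies smoothly, so it does not signal a thermodynamic singularity.

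Two restrictions remain. Equation (7) requires access to every dissipation channel. Theorem 2 is confined to the wedge (4), and its constants are not explicit. In particular, it does not decide which state prevails where the e-NP coexists with superradiance.

## Appendix A: Equations of motion

This Appendix derives the stability conditions. Define $g=2\sqrt{\lambda_x\lambda_y}$, $e^{2\theta}=\lambda_x/\lambda_y$, and the bosonic mode $c=a\cosh\theta+a^\dagger\sinh\theta$. The coupling in Eq. (2) becomes $g(b^\dagger c+c^\dagger b)$. With $w=[b,b^\dagger]=1-2n/N$, the exact equations are

$$\begin{aligned}\mathcal L^\dagger c&=-(\kappa+i\omega_c\cosh2\theta)\,c+i\omega_c\sinh2\theta\,c^\dagger-igb,\\ \mathcal L^\dagger b&=-i\omega_ab-igwc.\end{aligned}\tag{A1}$$

Equation (4) reads $\gamma\equiv\kappa-\omega_c|\sinh2\theta|>0$.

If $w$ is frozen to a number, the characteristic polynomial of Eq. (A1) and its adjoint is $s^4+2\kappa s^3+q_2s^2+2\kappa ys+q_0$, where

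$$\begin{aligned}y&=\omega_a^2+wg^2,\qquad q_2=\kappa^2+\omega_c^2+\omega_a^2+2wg^2,\\ q_0&=(\omega_c\omega_a-4w\lambda_x^2)(\omega_c\omega_a-4w\lambda_y^2)+\kappa^2\omega_a^2.\end{aligned}$$

The Routh-Hurwitz criterion requires positive coefficients and positivity of

$$y(q_2-y)-q_0=wg^2\left(\kappa^2+\omega_c^2+\omega_a^2+2\omega_c\omega_a\cosh2\theta\right).\tag{A2}$$

For $w=1$, stability is therefore equivalent to $q_0=\omega_a^2(\Delta_x\Delta_y+\kappa^2)>0$. For $w=-1$, the criterion fails, so some root has $\mathrm{Re}\,s\ge0$.

Superradiant fixed points correspond to roots of $q_0(w)$ in $(0,1)$, with the null vector scaled to the spin length. The discriminant of $q_0(w)$ is negative exactly under Eq. (4). Otherwise the roots lie between $\lambda_c^2/\lambda_x^2$ and $\lambda_c^2/\lambda_y^2$, hence in $(0,1)$ when both couplings exceed $\lambda_c$.

## Appendix B: Reflection phase

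This Appendix proves Theorem 1 and Eq. (9). We use the symmetries $\Sigma_x\Gamma_\pm^T\Sigma_x=\Gamma_\mp$ and $\Sigma_xD^*\Sigma_x=-D$.

*Parts (a) and (c).* For real $\omega$, Eq. (6) gives $\mathsf G-\mathsf G^\dagger=-2i\mathsf G(\Gamma_+-\Gamma_-)\mathsf G^\dagger$. Hence

$$rr^\dagger=1+4B\mathsf G\Gamma_-\mathsf G^\dagger B^\dagger\ge1.$$

Sylvester's determinant identity gives

$$\det r(\omega)=\frac{Z(\omega)}{\det\mathsf G^{-1}(\omega)},\qquad Z(\omega)=\det(\mathsf H-\omega\Sigma_z+i\Gamma).\tag{B1}$$

The $2M$ zeros of the denominator lie in the lower half-plane and are symmetric about the imaginary axis. Its phase therefore decreases by $\pi M$ along each real half-line.

The polynomial $Z$ has no real zero, since $|\det r|\ge1$. Transposing and conjugating with $\Sigma_x$ shows that $Z$ is even. Its zeros are thus $\pm z_1,\dots,\pm z_M$ with $\mathrm{Im}\,z_j>0$, and its total phase change is zero. This gives $\phi(+\infty)=2\pi M$.

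Between $-\infty$ and $0$, the phase of $(\omega-z_j)(\omega+z_j)$ changes by $2\arg z_j-\pi$. Hence $\phi(0)=2\sum_j\arg z_j$.

If $(\mathsf H+i\Gamma)v=z_j\Sigma_zv$, then

$$\mathrm{Im}\,z_j\;v^\dagger\Sigma_zv=v^\dagger\Gamma v\ge0.$$

Equality would imply $\Gamma_\pm v=0$ and $Dv=z_jv$, contradicting stability. The norm is therefore strictly positive.

*Part (b).* For an invertible matrix $A$ with $(A-A^\dagger)/2i\ge0$, let $\Theta(A)$ be the sum of the arguments of its eigenvalues, each taken in $[0,\pi]$. This is a continuous branch of $\arg\det A$ on such matrices.

For $A=\mathsf H-\omega\Sigma_z+i\Gamma$, we have $\Theta\to\pi M$ as $\omega\to-\infty$, because $A/|\omega|\to\Sigma_z$. Including the denominator of Eq. (B1) gives

$$\phi(0)=\Theta(\mathsf H+i\Gamma).$$

Define the Hermitian matrix $\mathsf R=\mathsf B\mathsf H^{-1}\mathsf B^\dagger$. Since $\Gamma=\mathsf B^\dagger\mathsf B$,

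$$\det(\mathsf H+it\Gamma)=\det\mathsf H\,\det(1+it\mathsf R)\ne0.$$

Following the phase from $t=0$, where $\Theta=\pi\mu$, to $t=1$ yields Eq. (7).

It remains to express $\mathsf R$ through $\mathsf G_0$. Multiply $(-\mathsf H+i\mathsf B^\dagger\Sigma_z\mathsf B)\mathsf G(0)=1$ by $\mathsf B\mathsf H^{-1}$ on the left and by $\mathsf B^\dagger$ on the right. The result is $\mathsf R(1-i\Sigma_z\mathsf G_0)=-\mathsf G_0$. It implies $(1-i\Sigma_z\mathsf R)(1-i\Sigma_z\mathsf G_0)=1$, so the required inverse exists.

*Part (d).* The integer $\mu$ is constant along any path with $\det\mathsf H\ne0$. Conversely, in quadratures $\mathsf H$ is an arbitrary real symmetric matrix, and the invertible ones of given signature form a connected set. Adding loss at rate $t$ to every mode shifts $D$ by $-it$ and leaves $\mathsf H$ unchanged. We raise $t$, interpolate $\mathsf H$ and $B$, and lower $t$ again. For large enough $t$, the whole path is stable.

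*A single port.* Here $\mathsf R$ is $2\times2$, so $|\mathrm{Tr}\arctan\mathsf R|<\pi$. This is the first condition in Eq. (9).

Nambu symmetry makes the diagonal entries of $\mathsf R$ equal. Therefore

$$\det\mathsf G^{-1}(0)=\det\mathsf H\,\det(1-i\Sigma_z\mathsf R)=\det\mathsf H\,(1+\det\mathsf R).$$

Equation (B1) then gives $r(0)=\det(1+i\mathsf R)/(1+\det\mathsf R)$, and

$$2-\kappa\mathcal A(0)=\frac{2}{1+\det\mathsf R}=\frac{2\det\mathsf H}{\det\mathsf G^{-1}(0)}.$$

Finally, $\det\mathsf G^{-1}(0)=\det(-iD)>0$. Indeed, $-iD$ has an even number of eigenvalues, closed under conjugation and with negative real parts. The sign of the last display is thus $(-1)^\mu$.

## Appendix C: Inverted peaks in the ordinary NP

This Appendix exhibits the false positives. Eliminating $d$ from Eq. (6) gives

$$G^R(\omega)=-\frac{\eta(-\omega)+i\kappa}{[\eta(\omega)-i\kappa][\eta(-\omega)+i\kappa]-\zeta(\omega)^2},$$

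$$\eta(\omega)=\omega_c-\omega+\frac{g_+^2}{\omega-\omega_a}-\frac{g_-^2}{\omega+\omega_a},\qquad\zeta(\omega)=\frac{2g_+g_-\omega_a}{\omega^2-\omega_a^2}.$$

Let $\mu=0$ and $g_-\ne0$. Then $\eta(0)=(\Delta_x+\Delta_y)/2>0$, while $\eta\to-\infty$ as $\omega\downarrow-\omega_a$. So $\eta$ has a zero $\omega_*\in(-\omega_a,0)$, independent of $\kappa$. With $\zeta_*=\zeta(\omega_*)\neq0$,

$$\frac{\kappa\mathcal A(\omega_*)}{2}=1+\frac{\zeta_*^2(\kappa^2-\zeta_*^2)}{(\kappa^2-\zeta_*^2)^2+\kappa^2\eta(-\omega_*)^2}.$$

This exceeds one for $\kappa>|\zeta_*|$. Since $\mathcal A(0)<2/\kappa$ and $\mathcal A(-\infty)=0$, there is a maximum above $2/\kappa$ at negative frequency.

## Appendix D: Moment bounds

This Appendix bounds the number of excitations uniformly in $N$ and time. Constants depend on the compact parameter set and on the moment order $j$, but not on $N$. Only finitely many $j$ are needed, and $N$ is taken large enough for all of them.

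We prove the estimates for initial states with finitely many photons, and extend them by truncation and lower semicontinuity. For such states, moments may be differentiated in time. To see this, cut off the photon number. The truncated equations obey $\mathcal L^\dagger(1+a^\dagger a)^j\le C_{j,N}(1+a^\dagger a)^j$ uniformly in the cutoff. Duhamel's formula then shows that their solutions converge with all moments (cf. Ref. [21]).

### 1. Power counting

Work in the joint eigenbasis of $n_c=c^\dagger c$ and $n$. Define the diagonal operators

$$W=1+n_c+n,\qquad\bar W=1+n_c+N-n,\qquad K=1+n_c+b^\dagger b.$$

Since $b^\dagger b=n(N-n+1)/N$, we have

$$\frac WN\le K\le W,\qquad W\le2K\ \ (n\le N/2),\qquad\bar W\le2K\ \ (n\ge N/2).\tag{D1}$$

Let $f$ be a product of powers of $W$, $\bar W$, and $1+n_c$. It changes by a bounded factor between neighboring basis states. Write $O=\mathcal O(f)$ if $O$ changes $n_c$ and $n$ by bounded amounts and its matrix elements are at most $Cf$.

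Orders multiply under products. By Schur's test, $\|Of^{-1}\|\le C$, and a Hermitian $O$ satisfies $-Cf\le O\le Cf$. A commutator with a diagonal operator $h$ multiplies each matrix element by a difference of values of $h$. We have $a,c=\mathcal O((1+n_c)^{1/2})$, while $b$ is both $\mathcal O(W^{1/2})$ and $\mathcal O(\bar W^{1/2})$.

We also use the product rule

$$\mathcal L^\dagger(OO')=(\mathcal L^\dagger O)O'+O\mathcal L^\dagger O'+2\kappa[a^\dagger,O][O',a],\tag{D2}$$

and its consequence

$$\begin{aligned}\mathcal L^\dagger(hOh)-h(\mathcal L^\dagger O)h={}&(\mathcal L^\dagger h)Oh+hO\mathcal L^\dagger h\\&+2\kappa\left([a^\dagger,h][Oh,a]+h[a^\dagger,O][h,a]\right).\end{aligned}\tag{D3}$$

### 2. Drift away from the poles

The light-matter coupling commutes with $W$. Equations (A1) and (D2) give

$$\mathcal L^\dagger W=-2\kappa n_c+i\omega_c\sinh2\theta\,(c^{\dagger2}-c^2)+2\kappa\sinh^2\theta\le-2\gamma n_c+C,$$

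where we used $\pm i(c^{\dagger2}-c^2)\le2n_c+1$.

The cross term $Y=i(c^\dagger b-b^\dagger c)$ satisfies $-W\le Y\le W$. For an operator $\ell$ linear in $c$ and $c^\dagger$,

$$\mathcal L^\dagger Y=-2gb^\dagger b+2gwn_c+\ell b+b^\dagger\ell^\dagger\le-gb^\dagger b+C(1+n_c).$$

The inequality follows from $\ell b+b^\dagger\ell^\dagger\le gb^\dagger b+\ell\ell^\dagger/g$.

Fix an integer $j\ge1$ and put $h=W^{(j-1)/2}$. Only cavity terms act on $h$, so $\mathcal L^\dagger h=\mathcal O(h(1+n_c)/W)$ and $[h,a]=\mathcal O(hW^{-1/2})$. Also $[Y,a]=\mathcal O(W^{1/2})$. Equations (D2) and (D3) then yield

$$\begin{aligned}\mathcal L^\dagger W^j&=jh(\mathcal L^\dagger W)h+\mathcal O(W^{j-1}),\\ \mathcal L^\dagger(hYh)&=h(\mathcal L^\dagger Y)h+\mathcal O(W^{j-1}(1+n_c)).\end{aligned}$$

For a sufficiently small $\epsilon>0$, the operator $V=W^j+\epsilon hYh$ therefore lies between $W^j/2$ and $3W^j/2$, and

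$$\mathcal L^\dagger V\le-W^{j-1}(\alpha K-\beta),\tag{D4}$$

with constants $\beta\ge\alpha>0$. The drift is negative except where $K$ is bounded, that is, near the two poles of the Bloch sphere.

### 3. The inverted pole

We have $w=-1+2(N-n)/N$. By Appendix A, there is a normalized linear combination $u$ of $a,a^\dagger,b,b^\dagger$ with

$$\mathcal L^\dagger u=su+\mathcal O(\bar W^{3/2}/N),\qquad\mathrm{Re}\,s\ge0.$$

It has a nonzero cavity component, because Eq. (A1) maps every nonzero combination of $b$ and $b^\dagger$ to one containing $c$ or $c^\dagger$. Hence

$$\nu=2\kappa\left(|[u,a]|^2+|[u^\dagger,a]|^2\right)>0,$$

uniformly in the parameters by compactness. For $U=u^\dagger u+uu^\dagger\ge0$, Eq. (D2) gives

$$\mathcal L^\dagger U\ge\nu-C\bar W^2/N.$$

We localize this inequality. Let $L=8\beta/\alpha$, $0<\delta<1$, and

$$\chi=\min\{1,\max\{0,1-\delta\ln(\bar W/L)\}\}.$$

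Neighboring values of $\chi$ differ by at most $C\delta/\bar W$. Since $H-\omega_an=\mathcal O(\bar W)$, we get $\mathcal L^\dagger\chi=\mathcal O(\delta)$ and $[\chi,a]=\mathcal O(\delta\bar W^{-1/2})$.

For $h=\chi$ and $O=U$, the right side of Eq. (D3) is thus $\mathcal O(\delta\bar W)$, with a constant independent of $\delta$. It is supported on $\bar W\le Le^{1/\delta}+C$. Let $\Pi$ project onto this set. For large $N$, on this set $\bar W\le2K$, $\bar W/N\le\delta$, and $N/2\le W\le2N$. Consequently

$$\mathcal L^\dagger(\chi U\chi)\ge\nu\chi^2-C\delta K\Pi.$$

Now define

$$F_j=V-\frac\beta\nu(2N)^{j-1}\chi U\chi.$$

Fix $\delta$ so small that

$$\mathcal L^\dagger F_j\le-W^{j-1}\left(\tfrac34\alpha K-\beta\right)-\beta(2N)^{j-1}\chi^2.$$

The right side is diagonal, so we can examine three cases using Eq. (D1).

- If $K>4\beta/\alpha$, then $\beta<\alpha K/4$.
- If $K\le4\beta/\alpha$ and $n\ge N/2$, then $\chi=1$, and the last term dominates $\beta W^{j-1}$.
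- If $K\le4\beta/\alpha$ and $n<N/2$, then $W\le L$.

The correction to $V$ is $O(N^{j-1})$ and is supported where $W\ge N/2$. For large $N$ we conclude that

$$\mathcal L^\dagger F_j\le-\frac\alpha2W^{j-1}K+C,\qquad\frac14W^j\le F_j\le\frac32W^j.\tag{D5}$$

### 4. A bound uniform in time

Apply Eq. (D5) at order $j+1$ and use $K\ge W/N$. For some $\alpha_1>0$,

$$\langle W^{j+1}\rangle_t\le Ce^{-\alpha_1t/N}\langle W^{j+1}\rangle_0+CN.$$

Equation (D1) also implies $W\le2K+2W^2/N$. At order $j$, Eq. (D5) therefore gives, for some $\alpha_2>0$,

$$\frac d{dt}\langle F_j\rangle_t\le-\alpha_2\langle F_j\rangle_t+C+\frac CN\langle W^{j+1}\rangle_t.$$

Insert the previous bound, integrate, and use $N^{-1}e^{-\alpha_1t/N}\le C/(1+t)$. We obtain

$$\langle W^j\rangle_t\le C+\frac{C}{1+t}\langle W^{j+1}\rangle_0.\tag{D6}$$

States with bounded $\langle W\rangle$ form a compact set in trace norm. Time averages of a solution thus have a limit point $\rho_N$. It is stationary and obeys $\langle W^j\rangle\le C$.

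## Appendix E: Relaxation and response at finite $N$

This Appendix completes the proof of Theorem 2. Let $T_t=e^{t\mathcal L}$, and let $T^G_t$ be the Gaussian evolution.

### 1. Comparison with the Gaussian evolution

On $n\le N$ we have $b=\sqrt{1-n/N}\,d$, so $\|(H-H_{\rm fl})W^{-2}\|\le C/N$ there. Duhamel's formula and Eq. (D6) give

$$\|T_t\rho-T_t^G\rho\|_1\le\frac CN\int_0^tds\,\langle W^4\rangle_s^{1/2}\le\frac{Ct}{N}\langle W^5\rangle_0^{1/2}.\tag{E1}$$

The stable Gaussian evolution contracts the argument of the initial characteristic function and multiplies it by a Gaussian factor. For initial states with bounded $\langle W\rangle$, the result converges pointwise to the characteristic function of $\rho_G$, uniformly in the state and the parameters. The evolved states remain in a compact set. Hence $\|T_t^G\rho-\rho_G\|_1\to0$ with the same uniformity.

Applying this and Eq. (E1) to $\rho_N$, first with $N\to\infty$ and then $t\to\infty$, shows $\|\rho_N-\rho_G\|_1\to0$.

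### 2. Relaxation

Let $P_\Lambda$ project onto $W\le\Lambda$, for an integer $\Lambda\ge1$. By Eq. (D6), any state supported there has $\langle W^5\rangle\le C$ at time $\Lambda^6$, with $C$ independent of $\Lambda$.

Choose $t_0$ so that the Gaussian evolution brings all states with this moment bound within trace-norm distance $1/4$ of $\rho_G$. Then choose $N_0$ so that Eq. (E1) contributes at most $1/4$. Put $\tau_\Lambda=\Lambda^6+t_0$. Splitting a Hermitian $X=P_\Lambda XP_\Lambda$ into its positive and negative parts gives

$$\|T_{\tau_\Lambda}X\|_1\le\tfrac12\|X\|_1+|\mathrm{Tr}X|.\tag{E2}$$

Now let $X_0=\varrho_+-\varrho_-$ be traceless, with $\varrho_\pm\ge0$ and $\mathrm{Tr}\,W^{33}\varrho_\pm\le C$. Set $X_t=T_tX_0$. Equation (D6) and the Cauchy-Schwarz inequality give $\|W^{16}X_t\|_1\le C$ for all $t$. Hence

$$\|X_t-P_\Lambda X_tP_\Lambda\|_1\le C\Lambda^{-16},\qquad|\mathrm{Tr}\,P_\Lambda X_t|\le C\Lambda^{-16}.$$

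Since $T_t$ contracts the trace norm, Eq. (E2) implies

$$\|X_{t+\tau_\Lambda}\|_1\le\tfrac12\|X_t\|_1+C\Lambda^{-16}.$$

After $\Lambda$ iterations, $\|X_t\|_1\le C\Lambda^{-16}$ for all $t\ge\Lambda\tau_\Lambda$. Taking $\Lambda$ of order $t^{1/7}$,

$$\|W^2X_t\|_1\le\Lambda^2\|X_t\|_1+\Lambda^{-14}\|W^{16}X_t\|_1\le\frac{C}{(1+t)^2}.\tag{E3}$$

States with finite moments are dense, so the difference of any two states decays to zero. This proves uniqueness and attraction, and completes part (a).

### 3. Response function

For a Hermitian cavity quadrature $\xi$,

$$i[\xi,\rho_N]=\tfrac12(1+i\xi)\rho_N(1-i\xi)-\tfrac12(1-i\xi)\rho_N(1+i\xi).$$

Both terms are positive and have bounded moments, because $\langle W^{34}\rangle\le C$ in $\rho_N$. By linearity, Eq. (E3) holds for $X_0=[a^\dagger,\rho_N]$.

Let $\Phi=(a,b,a^\dagger,b^\dagger)^T$ and $\mathbf g(t)=-i\,\mathrm{Tr}(\Phi X_t)$. Equation (A1) reads $\mathcal L^\dagger\Phi=-iD\Phi+\mathcal O(W^{3/2}/N)$, with the Gaussian matrix $D$. Therefore

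$$\dot{\mathbf g}=-iD\mathbf g+\mathbf f,\qquad|\mathbf f(t)|\le\frac{C}{N(1+t)^2}.$$

The initial value $\mathbf g(0)=-i(1,0,0,0)^T$ is exactly the Gaussian one. Transforming in time gives

$$G_N^R(\omega)-G^R(\omega)=\left[i(\omega-D)^{-1}\int_0^\infty dt\,e^{i\omega t}\,\mathbf f(t)\right]_1.$$

Stability implies $\|(\omega-D)^{-1}\|\le C/(1+|\omega|)$ for $\mathrm{Im}\,\omega\ge0$. This proves part (b).

Finally, $|r|\ge1$ on the real axis. By part (b), the exact reflection coefficient has no real zero for large $N$. Its phase and its spectral function differ from the Gaussian ones by at most $C/N$.

By Eq. (10),

$$\phi(0)-\pi\mu=\sum_{i=x,y}\arctan\frac{\kappa}{\Delta_i},\qquad 2-\kappa\mathcal A(0)=\frac{2\Delta_x\Delta_y}{\Delta_x\Delta_y+\kappa^2}.$$

On the compact parameter set, both conditions in Eq. (9) thus hold with a margin of at least a constant times $|\Delta_x\Delta_y|$. They persist for the exact response when $|\Delta_x\Delta_y|\ge C/N$, which proves part (c).

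## References

[1] H. Ritsch, P. Domokos, F. Brennecke, and T. Esslinger, Rev. Mod. Phys. **85**, 553 (2013).

[2] F. Ferri *et al.*, Phys. Rev. X **11**, 041046 (2021).

[3] A. Baksic and C. Ciuti, Phys. Rev. Lett. **112**, 173601 (2014).

[4] M. Soriente, T. Donner, R. Chitra, and O. Zilberberg, Phys. Rev. Lett. **120**, 183603 (2018).

[5] M. Soriente, R. Chitra, and O. Zilberberg, Phys. Rev. A **101**, 023823 (2020), arXiv:1909.09550.

[6] M. Soriente *et al.*, Phys. Rev. Research **3**, 023100 (2021), arXiv:2101.12227.

[7] G. Villa *et al.*, arXiv:2406.16591.

[8] T. Mutschler, G. Villa, and O. Zilberberg, arXiv:2512.13553.

[9] K. Seibold, G. Villa, J. del Pino, and O. Zilberberg, arXiv:2508.16486.

[10] F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).

[11] M. Boneberg, I. Lesanovsky, and F. Carollo, arXiv:2110.13191.

[12] J. Brand, I. Häring, and J.-M. Rost, Phys. Rev. Lett. **91**, 070403 (2003).

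[13] F. Gesztesy and K. A. Makarov, J. Anal. Math. **81**, 139 (2000).

[14] C. M. Caves, Phys. Rev. D **26**, 1817 (1982).

[15] J. E. Gough and G. Zhang, arXiv:1311.1375.

[16] Z. Dong, G. Zhang, H.-W. J. Lee, and I. R. Petersen, arXiv:2410.00014.

[17] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

[18] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[19] K. Stitely, A. Giraldo, B. Krauskopf, and S. Parkins, arXiv:2004.04486.

[20] V. P. Flynn, E. Cobanera, and L. Viola, arXiv:2003.03405.

[21] P. Gondolf, T. Möbus, and C. Rouzé, Quantum **8**, 1551 (2024).
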